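\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[Blow-up for the primitive equations with horizontal viscosity]{Finite Time Blow-up for the 3D Primitive Equations with Strongly Elliptic Horizontal Viscosity and Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li and Titi proved that the 3D primitive equations are globally well-posed when the only dissipation is a horizontal Laplacian. We show that this fails for general strongly elliptic horizontal viscosities, even isotropic ones with constant coefficients. If a sufficiently large odd viscosity, which does no work, is added to any constant strongly elliptic horizontal viscosity, then some unforced solutions with smooth data of arbitrarily small energy blow up in finite time. The same is true in the presence of any smooth vertical viscosity that vanishes at the upper surface. The proof uses a rational self-similar solution of the Kaup--Boussinesq system, which we show to persist under dissipation, and a fixed point argument that needs only the energy bound on the pressure.
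\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations result from the Boussinesq system when the vertical momentum equation is replaced by hydrostatic balance. They underlie most large scale models of the ocean and the atmosphere. Their viscous terms are eddy closures, acting mainly in the horizontal directions, and one would like to know which closures keep solutions smooth. We study this question for the system
\begin{gather}
\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp+f_0k\times v
=Lv+b\,k\times\Delta_Hv+\partial_z(\kappa\partial_zv),\label{1.1}\\
\partial_zp+T=0,\qquad \nabla_H\cdot v+\partial_zw=0,\label{1.2}\\
\partial_tT+v\cdot\nabla_HT+w\Big(\partial_zT+\frac1h\Big)=\Delta_HT.\label{1.3}
\end{gather}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $p$ is the pressure, $T$ is the deviation of the temperature from a linear profile, and $f_0\in\R$. We write $\nabla_H=(\partial_1,\partial_2)=(\partial_x,\partial_y)$, $\Delta_H=\partial_x^2+\partial_y^2$ and $k\times v=Jv=(-v^2,v^1)$. The operator $L=\sum_{j,l=1}^2A^{jl}\partial_j\partial_l$ has constant real $2\times2$ matrix coefficients and is strongly elliptic: for some $c_0>0$,
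\begin{equation}\label{ell}
\sum_{j,l}\xi_j\xi_l\,\eta\cdot A^{jl}\eta\geq c_0|\xi|^2|\eta|^2,\qquad \xi,\eta\in\R^2.
\end{equation}
The function $\kappa=\kappa(z)\geq0$ is the vertical viscosity, and may vanish identically.

The constant $b$ is the \emph{odd viscosity}. As Avron \cite{Av} observed, an isotropic Newtonian stress in the plane may contain such a term once reflection and time reversal symmetries are broken, as they are in a rotating fluid. It has been used in rotating shallow water models \cite{TDV}; see \cite{FGS} for mathematical results on odd viscous fluids. The operator $k\times\Delta_H$ is skew-adjoint and commutes with derivatives, so it does not appear in any $H^m$ energy identity.

When the horizontal viscosity is a Laplacian, strong solutions are global. With full dissipation this was proved by Cao and Titi \cite{CT}; see also Kobelkov \cite{Ko} and Kukavica and Ziane \cite{KZ}. Cao, Li and Titi \cite{CLT} then removed all vertical dissipation. Their theorem, which is our starting point, is the case $L=\Delta_H$, $b=0$, $\kappa\equiv0$ of \eqref{1.1}--\eqref{1.3}, for arbitrary $H^2$ data. They later treated rougher data \cite{CLT2} and vertical diffusivity \cite{CLT3}. In two dimensions and without temperature, Lin and Tan \cite{LT} recently showed that fractional horizontal dissipation of any order in $(1,2]$ suffices. For the inviscid equations, in contrast, smooth solutions can blow up, by Cao, Ibrahim, Nakanishi and Titi \cite{CINT} and Wong \cite{Wo}.

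These results suggest that horizontal viscosity as such prevents singularities. However, the proof in \cite{CLT} tests the momentum equation with $|v|^{q-2}v$ for all large $q$, and this uses that the viscous operator is scalar. One may ask whether that is a convenience of the method, and whether \eqref{ell} alone is enough. We show that it is not enough.

We use the setting of \cite{CLT}. Let $M=(0,1)^2$ and $\Omega=M\times(-h,h)$, and let $\kappa$ be smooth, even and $2h$-periodic. We impose
\begin{gather}
v,w,p,T\text{ periodic in }x,y,z,\qquad v,p\text{ even in }z,\qquad w,T\text{ odd in }z,\label{1.5}\\
(v,T)|_{t=0}=(v_0,T_0).\label{1.6}
\end{gather}
This describes the layer $M\times(-h,0)$ with impermeable, stress-free boundaries, and $z=0$ is its upper surface. By \eqref{1.2},
\[
w=-\int_0^z\nabla_H\cdot v\,dz',\qquad p=p_s(x,y,t)-\int_0^zT\,dz'.
\]
We write $\|\cdot\|_q$ for the $L^q$ norm over the spatial domain of the function concerned, and $\T=\R/\mathbb Z$. Periodic data $(v_0,T_0)\in H^2(\Omega)$ are \emph{admissible} if they have the parities in \eqref{1.5} and $\nabla_H\cdot\int_{-h}^hv_0\,dz=0$. A function is \emph{planar} if it is independent of $y$. A planar velocity $v$ still has two components.

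\begin{definition}
A strong solution on $(0,\cT)$ is a pair $(v,T)$ with
\begin{gather*}
(v,T)\in L^\infty(0,\cT;H^2)\cap C([0,\cT];H^1),\\
\nabla_H(v,T)\in L^2(0,\cT;H^2),\qquad \partial_t(v,T)\in L^2(0,\cT;H^1),
\end{gather*}
which, for some $p_s$, satisfies \eqref{1.1}--\eqref{1.3} almost everywhere, together with \eqref{1.5}--\eqref{1.6}.
\end{definition}

By Proposition \ref{local} below, admissible data have a unique strong solution up to a maximal time $\cT^*\in(0,\infty]$. Our main result is as follows.

\begin{theorem}\label{thm1}
For every $L$ satisfying \eqref{ell} there is $b_0=b_0(L)$ with the following property. Let $|b|\geq b_0$ and $\kappa(0)=0$. Let $(\tilde v,T_0)$ be smooth, planar and admissible, and let $0\leq s<\frac12$ and $\varepsilon>0$. Then there is a smooth planar $v_0$, with $(v_0,T_0)$ admissible and $\|v_0-\tilde v\|_{H^s}<\varepsilon$, for which
\[
\cT^*<\varepsilon\qquad\text{and}\qquad \lim_{t\uparrow\cT^*}\|(v,T)(t)\|_{H^2}=\infty.
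\]
\end{theorem}

Take in particular $L=\Delta_H$, $\kappa\equiv0$ and $(\tilde v,T_0)=(0,0)$. The system then differs from that of \cite{CLT} by one skew-adjoint linear term, and it has singular solutions of arbitrarily small energy. To our knowledge, blow-up was not previously known for the primitive equations with strongly elliptic second order horizontal viscosity and diffusion. For comparison, a large odd viscosity of a different form has recently been shown to regularize the 3D Navier--Stokes equations, with a threshold depending on the data \cite{LLS}.

Theorem \ref{thm1} allows $\kappa$ to be positive at every depth below the surface. If $\kappa$ is positive at the surface too, the same data give global solutions.

\begin{theorem}\label{thm2}
If $\min\kappa>0$, then $\cT^*=\infty$ for every $b\in\R$ and all planar admissible data.
\end{theorem}

Theorem \ref{thm2} follows from classical two-dimensional estimates, as in \cite{BKL}. Together, the two theorems show that vertical viscosity, which is dispensable for the Laplacian, is needed for general horizontal viscosities.

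The proof of Theorem \ref{thm1} has three steps, which we describe for $L=\Delta_H$ and $f_0=0$. First, $w$ vanishes on the surface, so $\psi=(v^1+iv^2)|_{z=0}$ satisfies
\begin{equation}\label{surf}
\partial_t\psi+(\re\psi)\partial_x\psi-\nu\partial_x^2\psi=-\partial_xp_s,\qquad \nu=1+ib.
\end{equation}
Restriction to an invariant set is the idea behind the blow-up results of E and Engquist \cite{EE} and of \cite{CINT,Wo}. There the set is a vertical line and the restricted equation is closed. Equation \eqref{surf} is not closed, but the energy inequality bounds its right-hand side in $L^2_tH^{-1}_x$, which is subcritical for its scaling.

Second, we construct a backward self-similar solution of \eqref{surf} with $p_s=0$. For $\nu=i$, the functions $u=\re\psi$ and $\rho=\partial_x\im\psi$ solve the Kaup--Boussinesq system \cite{Ka},
\[
\partial_tu+u\partial_xu+\partial_x\rho=0,\qquad \partial_t\rho+\partial_x(u\rho)=\partial_x^3u.
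\]
Its rational solutions, and their construction from solutions of linear equations, are well known \cite{Sa,Cl}. We use $\psi=-8ix/(x^2+2i(\cT-t))$. We prove that its profile is nondegenerate, and that it persists when $\re\nu/\im\nu$ is small and positive. Continuing a dispersive profile to a dissipative equation is an idea taken from the work of Plech\'a\v c and \v Sver\'ak \cite{PS} on the complex Ginzburg--Landau equation. Here the nondegeneracy can be checked by hand.

Third, we adjust finitely many parameters in the data so that $\psi$ follows this solution, in the spirit of \cite{BK,MZ}. We need no information on the flow below the surface other than its energy and its continuous dependence on the data.

\begin{remark}
Theorem \ref{thm1} concerns the structure of the equations, and we do not claim that so large an odd viscosity occurs in the ocean. The threshold $b_0$ is not explicit. The proof is by contradiction, so it neither identifies the first singularity nor shows that blow-up is stable. We do not settle the case of a non-scalar symmetric $L$ with $b=0$, or that of non-planar data with $\min\kappa>0$.
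\end{remark}

Section \ref{sec2} contains preliminaries, and the surface equation is derived in section \ref{sec3}. The profile is constructed in section \ref{sec4}. Theorem \ref{thm1} is proved in section \ref{sec5}, and Theorem \ref{thm2} in the appendix. The letters $C$ and $c$ stand for positive constants whose values may change.

\section{Preliminaries}\label{sec2}

For a periodic function $\phi$ on $\Omega$, put
\[
\|\phi\|_*=\sup_z\|\phi(\cdot,z)\|_{L^2(M)},\qquad [\phi]=\|\phi\|_2^{1/2}(\|\phi\|_2+\|\nabla_H\phi\|_2)^{1/2}.
\]

\begin{lemma}\label{lad}
We have $\|\phi\|_*\leq C(\|\phi\|_2+\|\partial_z\phi\|_2)$ and
\[
\int_\Omega|\phi_1\phi_2\phi_3|\leq C\|\phi_1\|_*[\phi_2][\phi_3].
\]
If $\phi_3$ is planar, then $[\phi_2]$ may be replaced by $\|\phi_2\|_2$.
\end{lemma}

\begin{proof}
The first bound is the Sobolev inequality in $z$. For the second, apply H\"older's inequality on $M$ with exponents $(2,4,4)$, then Ladyzhenskaya's inequality, and integrate in $z$. In the planar case use the exponents $(2,2,\infty)$ and Agmon's inequality in $x$.
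\end{proof}

\begin{lemma}\label{split}
Let $S_0$ and $S$ be bounded operators on a real Hilbert space, with $S-S_0$ compact and $\|S_0\|\leq e^{-1/4}$. Then there are $\varrho\in(e^{-1/4},1)$ and complementary projections $\Pi_u,\Pi_s$, commuting with $S$, such that $X_u=\operatorname{Ran}\Pi_u$ is finite dimensional, $S$ is invertible on $X_u$, and
\[
C_S:=\sum_{j\geq0}\big(\varrho^{-j}\|S^j\Pi_s\|+\varrho^{j}\|S^{-j}\Pi_u\|\big)\in[1,\infty).
\]
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, the spectrum of the complexification of $S$ in $\{|\lambda|>e^{-1/4}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose a circle $|\lambda|=\varrho$ that avoids them. Let $\Pi_s$ be the Riesz projection for its interior, which is a real operator. The series converges by the spectral radius formula.
\end{proof}

\begin{proposition}\label{local}
Admissible data have a unique strong solution on a time interval whose length depends only on the coefficients and on a bound for $\|(v_0,T_0)\|_{H^2}$. Two strong solutions $q=(v,T)$ and $q'=(v',T')$ on $(0,\cT)$ satisfy
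\begin{equation}\label{stab}
\sup_{[0,\cT]}\|q-q'\|_2^2+\int_0^\cT\|\nabla_H(q-q')\|_2^2\,dt\leq C\|(q-q')(0)\|_2^2,
\end{equation}
where $C$ depends on $q$ and $\cT$, but not on $q'$.
\end{proposition}

\begin{proof}
We use Fourier--Galerkin approximations satisfying the constraint $\nabla_H\cdot\int_{-h}^hv\,dz=0$. The Galerkin projection preserves parity, commutes with derivatives and removes $\nabla_Hp_s$. Put $X=\|q\|_{H^2}$ and $Y=X+\|\nabla_Hq\|_{H^2}$. Apply $\partial^\alpha$, with $|\alpha|\leq2$, and test with $\partial^\alpha q$.

The Coriolis and odd viscosity terms vanish. The linear terms coupling $v$ and $T$ are at most $CXY$. The vertical viscosity contributes $-\|\sqrt\kappa\,\partial_z\partial^\alpha v\|_2^2$, plus commutators that are at most $CX^2$ after one integration by parts. Since $(v,w)$ is divergence free, the remaining terms have the form
\begin{equation}\label{comm}
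\int_\Omega\big(\partial^\beta v\cdot\nabla_H\partial^{\alpha-\beta}q+\partial^\beta w\,\partial_z\partial^{\alpha-\beta}q\big)\cdot\partial^\alpha q,\qquad 0\neq\beta\leq\alpha.
\end{equation}
We apply Lemma \ref{lad} with $\phi_3=\partial^\alpha q$ and the following choices of $\phi_1$.
\begin{itemize}
\item[(a)] If $|\beta|=1$, take $\phi_1=\partial^\beta v$ or $\partial^\beta w$. Then $\|\phi_1\|_*\leq C\|v\|_{H^2}$.
\item[(b)] If $|\beta|=2$ and the first factor is a second derivative of $v$, take $\phi_1=\nabla_Hq$ or $\partial_zq$. Then $\|\phi_1\|_*\leq CX$. This covers $\partial^\beta w$ when $\partial^\beta$ contains $\partial_z$.
\item[(c)] Otherwise take $\phi_1=\nabla_H^2w$ and $\phi_2=\partial_zq$. Then $\|\phi_1\|_*\leq CY$ and $[\phi_2]\leq CX$.
\end{itemize}
The resulting bounds are $CX^2Y$ in (a) and (b), and $CX^{3/2}Y^{3/2}$ in (c). By \eqref{ell} and Young's inequality,
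\[
\frac{d}{dt}X^2+cY^2+\sum_{|\alpha|\leq2}\|\sqrt\kappa\,\partial_z\partial^\alpha v\|_2^2\leq C(1+X^6).
\]
The advection terms are bounded in $H^1$ by $CXY$, so $\partial_tq$ is bounded in $L^2_tH^1$ on a short interval. The Aubin--Lions lemma then yields a strong solution.

For $d=q-q'$, the only nonlinear terms in the $L^2$ estimate are
\[
\int_\Omega\big((v-v')\cdot\nabla_Hq+(w-w')\partial_zq\big)\cdot d.
\]
By Lemma \ref{lad} they are bounded by $C\|q\|_{H^2}([d]^2+\|\nabla_Hd\|_2[d])$. Hence
\[
\frac{d}{dt}\|d\|_2^2+c\|\nabla_Hd\|_2^2\leq C(1+\|q\|_{H^2}^4)\|d\|_2^2,
\]
which gives \eqref{stab} and uniqueness.
\end{proof}

Consequently, if $\cT^*<\infty$ then $\|(v,T)(t)\|_{H^2}\to\infty$ as $t\uparrow\cT^*$. By uniqueness and translation invariance in $y$, planar data give planar solutions.

\section{Low order estimates and the surface equation}\label{sec3}

On planar functions the horizontal viscous term equals $B\partial_x^2v$, where
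\[
B=A^{11}+bJ.
\]
For a planar solution, \eqref{1.1} shows that $\partial_yp_s$ is independent of $y$. It therefore vanishes, by periodicity.

\begin{proposition}\label{prop3.1}
Let $\kappa(0)=0$, and let $(v,T)$ be a planar strong solution on $(0,\cT)$, with $\cT\leq1$.

(i) The trace $V=v|_{z=0}$ belongs to $L^2(0,\cT;H^2(\T))\cap H^1(0,\cT;L^2(\T))$, and
\begin{equation}\label{V}
\partial_tV+V^1\partial_xV-B\partial_x^2V+f_0JV=-(\partial_xp_s,0).
\end{equation}

(ii) If $\|(v_0,T_0)\|_2\leq E$, then $\|\partial_xp_s\|_{L^2(0,\cT;H^{-1}(\T))}\leq K_0(E)$, where $K_0$ depends only on $E$ and the coefficients.

(iii) Among such solutions on a fixed interval, $\partial_xp_s\in L^2(0,\cT;H^{-1}(\T))$ depends continuously on $(v_0,T_0)\in L^2(\Omega)$.
\end{proposition}

\begin{proof}
(i) The functions $v$, $\partial_xv$, $\partial_x^2v$ and $\partial_tv$ lie in $L^2(0,\cT;H^1(\Omega))$. They are thus continuous in $z$ with values in $L^2(\T\times(0,\cT))$, which gives the regularity of $V$. Since $\kappa$ is even and $\kappa(0)=0$, we have $|\kappa|+|\kappa'|\leq C|z|$. Also $\|w(\cdot,z)\|_{L^2(\T)}\leq C|z|\|v\|_{H^2}$. Therefore
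\[
\frac1\delta\int_0^\delta\big\|w\partial_zv-\partial_z(\kappa\partial_zv)\big\|_{L^1(\T)}\,dz\leq C\delta^{1/2}(1+\|v\|_{H^2})^2.
\]
Averaging \eqref{1.1} over $0<z<\delta$ and letting $\delta\to0$ gives \eqref{V}.

(ii) Testing the equations with $(v,T)$ yields
\[
\frac12\frac{d}{dt}\|(v,T)\|_2^2+c_0\|\partial_xv\|_2^2+\|\partial_xT\|_2^2\leq C\|T\|_2\|\partial_xv\|_2.
\]
By Gronwall's inequality,
\begin{equation}\label{energy}
\sup_{[0,\cT]}\|(v,T)\|_2^2+\int_0^\cT\|\partial_x(v,T)\|_2^2\,dt\leq Ce^{C\cT}E^2.
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $z\in(-h,h)$. Then $\langle v^1\rangle$ is independent of $x$, and $\langle v^1\partial_xv^1+w\partial_zv^1\rangle=\partial_x\langle(v^1)^2\rangle$. Average the first component of \eqref{1.1} in $z$, and subtract its mean in $x$. The time derivative disappears, leaving
\begin{equation}\label{ps}
\partial_xp_s=\partial_x\Big\langle(B\partial_xv)^1-(v^1)^2+\int_0^zT\,dz'\Big\rangle+f_0\Big(\langle v^2\rangle-\int_\T\langle v^2\rangle\,dx\Big).
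\end{equation}
For planar $\phi_1$ and $\phi_2$, Minkowski's inequality and the embedding $H^1(\T)\subset L^\infty(\T)$ give
\begin{equation}\label{bil}
\|\langle\phi_1\phi_2\rangle\|_{L^2(\T)}\leq C\|\phi_1\|_2(\|\phi_2\|_2+\|\partial_x\phi_2\|_2).
\end{equation}
Now (ii) follows from \eqref{energy}--\eqref{bil}.

(iii) Subtract \eqref{ps} for two solutions, and use \eqref{bil}, \eqref{energy} and \eqref{stab}.
\end{proof}

We next put \eqref{V} in complex form. We have $\operatorname{tr}B=\operatorname{tr}A^{11}>0$, while $\det B\to\infty$ as $|b|\to\infty$. For large $|b|$, the matrix $B$ thus has an eigenvalue $\nu$ with
\begin{equation}\label{nu}
\re\nu=\tfrac12\operatorname{tr}A^{11}>0,\qquad \im\nu\to+\infty\quad\text{as }|b|\to\infty.
\end{equation}
Let $\ell=(\ell_1,\ell_2)$ be a left eigenvector, so that $\ell B=\nu\ell$. Since $\nu$ is not real, $\ell$ is not a multiple of a real vector. Hence $V\mapsto\ell V$ is a real-linear isomorphism from $\R^2$ to $\C$. Every real functional on $\C$ is the real part of a complex multiple of the identity, so we can normalize $\ell$ to have $V^1=\re(\ell V)$. Then $\psi=\ell V$ solves
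\begin{equation}\label{psi}
\partial_t\psi+(\re\psi)\partial_x\psi-\nu\partial_x^2\psi=\Lambda\psi+F,\qquad x\in\T,
\end{equation}
where $\Lambda:\C\to\C$ is a fixed real-linear map and $F=-\ell_1\partial_xp_s$.

\section{The self-similar profile}\label{sec4}

The function $(\cT-t)^{-1/2}\Psi(x/\sqrt{\cT-t})$ solves \eqref{psi} on $\R$, with zero right-hand side, exactly when
\begin{equation}\label{prof}
\nu\Psi''=\tfrac12(\xi\Psi)'+(\re\Psi)\Psi',\qquad \xi\in\R.
\end{equation}

\begin{proposition}\label{prop4.1}
There is $\mu_0>0$ such that, whenever $0<\re\nu\leq\mu_0\im\nu$, equation \eqref{prof} has a smooth odd solution $\Psi\not\equiv0$ with
\begin{equation}\label{decay}
(1+|\xi|)|\Psi(\xi)|+(1+\xi^2)|\Psi'(\xi)|\leq C.
\end{equation}
\end{proposition}

We start with the case $\nu=i$.

\begin{lemma}\label{nondeg}
The function
\[
\Psi_*(\xi)=-\frac{8i\xi}{\xi^2+2i}
\]
solves \eqref{prof} with $\nu=i$. Moreover, the only solution on $[0,\infty)$ of
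\begin{equation}\label{lin}
i\phi''=\tfrac12(\xi\phi)'+(\re\Psi_*)\phi'+(\re\phi)\Psi_*'
\end{equation}
with $\phi(0)=0$ and $\phi(\xi)\to0$ as $\xi\to\infty$ is $\phi\equiv0$.
\end{lemma}

\begin{proof}
Treating $\Psi$ and $\overline\Psi$ as independent unknowns $P$ and $Q$ leads to the system
\begin{equation}\label{PQ}
iP''=\tfrac12(\xi P)'+UP',\qquad -iQ''=\tfrac12(\xi Q)'+UQ',\qquad U=\tfrac12(P+Q).
\end{equation}

\textbf{Step 1: a family of exact solutions.} For $\beta$ near $2$, let $g$ be the even solution of
\[
ig''-\tfrac12\xi g'+\tfrac12\beta g=0,\qquad g(0)=-2i.
\]
Where $g$ and $Q'$ do not vanish, define the odd functions
\[
Q=4i\frac{g'}{g},\qquad P=-4i\frac{Q''}{Q'}-2Q.
\]
We claim that they solve \eqref{PQ}. The equation for $g$ becomes
\begin{equation}\label{ric}
iQ'=\tfrac12\xi Q-\tfrac14Q^2-2i\beta,
\end{equation}
so $iQ''=\frac12(\xi Q)'-\frac12QQ'$. Since $UQ'=-2iQ''-\frac12QQ'$, the second equation of \eqref{PQ} follows.

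Next put $W=gQ'$, so that $U=-2iW'/W$. Differentiating \eqref{ric} twice and using $2ig'=\frac12Qg$, we get
\begin{align*}
iW''-\tfrac12\xi W'&=g\big(iQ'''-\tfrac12\xi Q''\big)+2ig'Q''-\tfrac12\beta gQ'\\
&=\big(1-\tfrac12\beta-\tfrac12Q'\big)W.
\end{align*}
Therefore
\[
iU'-\tfrac12\xi U-\tfrac12U^2=-\frac{2i}{W}\big(iW''-\tfrac12\xi W'\big)=iQ'+i(\beta-2).
\]
The derivative of this identity is half the sum of the two differential equations in \eqref{PQ}, which proves the claim.

For $\beta=2$ we have
\[
g=\xi^2-2i,\qquad Q=\overline{\Psi_*},\qquad Q'=-8i\,\frac{\xi^2+2i}{g^2},\qquad P=\Psi_*.
\]
Neither $g$ nor $Q'$ has a real zero. In particular, $\Psi_*$ solves \eqref{prof} with $\nu=i$.

\textbf{Step 2: the derivative of the family.} On each bounded interval, $(P,Q)$ is defined and smooth in $\beta$ for $\beta$ close to $2$. Its derivative $(\dot P,\dot Q)$ at $\beta=2$ therefore solves, on $\R$, the linearization of \eqref{PQ} at $(\Psi_*,\overline{\Psi_*})$. It vanishes at $\xi=0$. From now on $g=\xi^2-2i$. Differentiating \eqref{ric} in $\beta$ gives
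\[
\big(g^2e^{i\xi^2/4}\dot Q\big)'=-2g^2e^{i\xi^2/4}.
\]
Since $\big((4\xi-2i\xi^3)e^{i\xi^2/4}\big)'=(g^2+8)e^{i\xi^2/4}$, we obtain
\[
\dot Q=g^{-2}\Big(4i\xi^3-8\xi+16e^{-i\xi^2/4}\int_0^\xi e^{ir^2/4}\,dr\Big).
\]
Let $\gamma=\int_0^\infty e^{ir^2/4}dr=\sqrt\pi\,e^{i\pi/4}$. For $\xi>0$, deforming the contour to $r^2=\xi^2+4it$ gives
\[
e^{-i\xi^2/4}\int_\xi^\infty e^{ir^2/4}\,dr=2i\int_0^\infty e^{-t}(\xi^2+4it)^{-1/2}\,dt.
\]
Hence $\dot Q=16\gamma g^{-2}e^{-i\xi^2/4}+Q_0$, where $Q_0^{(j)}=O(\xi^{-1-j})$ as $\xi\to\infty$, for every $j\geq0$. We substitute this in $\dot P=-4i(\dot Q'/Q')'-2\dot Q$. As $Q'$ is rational with $Q'\sim-8i\xi^{-2}$, we find
\begin{equation}\label{asy}
\dot P=-2\gamma e^{-i\xi^2/4}+O(\xi^{-1}),\qquad \dot Q=O(\xi^{-1}).
\end{equation}

\textbf{Step 3: nondegeneracy.} The solutions of the linearized system that vanish at $0$ form a complex vector space of dimension two. This space is invariant under $(\phi_1,\phi_2)\mapsto(\overline{\phi_2},\overline{\phi_1})$. By \eqref{asy}, the pairs $(\dot P,\dot Q)$ and $(\overline{\dot Q},\overline{\dot P})$ form a basis of it, and no nontrivial combination of them tends to zero. If $\phi$ is as in the statement, then $(\phi,\overline\phi)$ belongs to this space and tends to zero. Thus $\phi\equiv0$.
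\end{proof}

When $\re\nu>0$, the oscillation in \eqref{asy} turns into Gaussian growth. The perturbation is therefore singular at infinity, and we need to construct the decaying solutions uniformly down to $\re\nu=0$.

\begin{lemma}\label{outer}
There is $\xi_0>0$ such that, for $\mu\in[0,1]$ and $m\in\C$ with $|m|<9$, equation \eqref{prof} with $\nu=\mu+i$ has a solution $\Psi^{\rm out}(\xi;m,\mu)$ on $[\xi_0,\infty)$ with the following properties.

(i) It satisfies \eqref{decay} on $[\xi_0,\infty)$, and $\xi\Psi^{\rm out}\to m$ as $\xi\to\infty$.

(ii) Its value and its derivative at $\xi_0$ are continuous in $(m,\mu)$.

(iii) $\Psi^{\rm out}(\cdot\,;-8i,0)=\Psi_*$. For $\mu=0$, the solution and its $\xi$-derivatives are $C^1$ in $m\in\R^2$. The derivative at $m=-8i$ in a direction $\dot m$ is a solution $\phi$ of \eqref{lin} with $\xi\phi\to\dot m$.
\end{lemma}

\begin{proof}
Let $R\geq4$. We work in the Banach space of holomorphic functions $\Gamma$ on $\{\re\zeta>R\}$ with $\|\Gamma\|=\sup|\zeta|^2|\Gamma(\zeta)|<\infty$. Given $\Gamma$, put
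\[
G(\zeta)=m-\int_0^\infty\Gamma(\zeta+r)\,dr,\qquad G^\flat(\zeta)=\tfrac12\Big(G(\zeta)+\overline{G(\bar\zeta)}\Big).
\]
Then $G'=\Gamma$ and $|G-m|\leq2\|\Gamma\|/|\zeta|$. The function $G^\flat$ is holomorphic and equals $\re G$ on the real axis. If $\Psi(\xi)=G(\xi^2)/\xi$, then $\Psi'=2\Gamma-G/\zeta$ at $\zeta=\xi^2$, and \eqref{prof} becomes
\begin{equation}\label{Gam}
4\nu\Gamma'-\Gamma=N(\Gamma):=\frac{2(\nu+G^\flat)\Gamma}{\zeta}-\frac{(2\nu+G^\flat)G}{\zeta^2}.
\end{equation}
An integration by parts shows that \eqref{Gam} holds if
\begin{equation}\label{fix}
\Gamma(\zeta)=-\int_0^\infty e^{-t}N(\Gamma)(\zeta+4\nu t)\,dt.
\end{equation}

Since $\mu\geq0$, the path of integration stays in the half-plane, and along it $|\zeta|\leq(1+8t)|\zeta+4\nu t|$. The integral operator in \eqref{fix} thus has norm at most $\int_0^\infty e^{-t}(1+8t)^2dt=145$. Consider the ball $\|\Gamma\|\leq150^2$. For $R$ large we have $|G|\leq10$ and $\|N(\Gamma)\|\leq150$ on this ball, and the Lipschitz constant of $N$ there is $O(1/R)$. We fix $R$ so that \eqref{fix} defines a contraction of the ball into its interior, uniformly in $(m,\mu)$, and take $\xi_0>\sqrt R$. The fixed point gives (i).

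Let $(m_j,\mu_j)\to(m,\mu)$. By Montel's theorem, the corresponding fixed points are precompact for locally uniform convergence. By dominated convergence, every limit solves \eqref{fix} for $(m,\mu)$ and lies in the ball. Uniqueness of the fixed point then gives (ii).

For $\mu=0$, the right-hand side of \eqref{fix} is a continuous real polynomial in $(m,\Gamma)$. The fixed point is therefore $C^1$ in $m$ in the norm $\|\cdot\|$. The function $\Psi_*$ corresponds to $m=-8i$ and $\Gamma_*=16/(\zeta+2i)^2$, which lies in the ball and solves \eqref{Gam} by analytic continuation. The difference between $\Gamma_*$ and its image under \eqref{fix} solves $4i\Gamma'=\Gamma$, so it is a multiple of $e^{-i\zeta/4}$. It is also $O(\zeta^{-2})$ on the real axis, so it vanishes. Thus $\Gamma_*$ is the fixed point, and differentiation in $m$ gives the rest of (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
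If $\Psi$ solves \eqref{prof} and $\lambda>0$, then $\sqrt\lambda\,\Psi(\xi/\sqrt\lambda)$ solves it with $\lambda\nu$ in place of $\nu$. We may thus assume $\nu=\mu+i$.

Let $\Psi^{\rm in}(\xi;a,\mu)$ be the solution of \eqref{prof} with $\Psi(0)=0$ and $\Psi'(0)=a\in\C$. It is odd. Since $\Psi_*'(0)=-4$, it exists on $[-\xi_0,\xi_0]$ and depends smoothly on $(a,\mu)$ near $(-4,0)$. Define
\[
\mathcal M_\mu(a,m)=\big(\Psi^{\rm in}-\Psi^{\rm out},\ \partial_\xi\Psi^{\rm in}-\partial_\xi\Psi^{\rm out}\big)\big|_{\xi=\xi_0}\in\C^2\simeq\R^4.
\]
Then $\mathcal M_0(-4,-8i)=0$. Suppose that $(\dot a,\dot m)$ is in the kernel of $D\mathcal M_0$ at this point. The corresponding derivatives of $\Psi^{\rm in}$ and $\Psi^{\rm out}$ join to form a solution $\phi$ of \eqref{lin} on $[0,\infty)$, with $\phi(0)=0$, $\phi'(0)=\dot a$ and $\xi\phi\to\dot m$. By Lemma \ref{nondeg}, $\dot a=\dot m=0$.

Hence $\mathcal M_0$ has Brouwer degree $\pm1$ on a small ball around $(-4,-8i)$. By Lemma \ref{outer} (ii) and homotopy invariance, $\mathcal M_\mu$ has a zero in that ball for all small $\mu\geq0$. This zero gives an odd solution on $\R$ satisfying \eqref{decay}. It is nontrivial because $a$ is close to $-4$.
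\end{proof}

\section{Finite time blow-up}\label{sec5}

In this section we fix $\nu$ and $\Psi$ as in Proposition \ref{prop4.1}, and a real-linear map $\Lambda$. Theorem \ref{thm1} will follow from the next proposition, in which the force may depend on the data in any continuous way.

\begin{proposition}\label{prop5.1}
Let $K,\varepsilon>0$. There are $\cT\in(0,\min\{\varepsilon,1\})$, a closed ball $\mathcal B$ in a finite dimensional space, and an affine map $a\mapsto\psi_0^a\in C^\infty(\T)$ with the following property. Let $a\mapsto F^a$ be a continuous map from $\mathcal B$ to $L^2(0,\cT;H^{-1}(\T))$, with norm at most $K$. Then, for some $a\in\mathcal B$, equation \eqref{psi} with force $F^a$ and initial value $\psi_0^a$ has no solution in
\[
\mathcal E=C([0,\cT];L^2(\T))\cap L^2(0,\cT;H^1(\T)).
\]
\end{proposition}

Let $\cT\leq1$, to be chosen later. Put
\[
\Theta(x,t)=(\cT-t)^{-1/2}\Psi\big(x/\sqrt{\cT-t}\big),\qquad \tau_n=\cT e^{-n},\qquad t_n=\cT-\tau_n,
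\]
and $I_n=[t_n,t_{n+1}]$. For a function $W$, write
\[
\cK[W]u=(\re W)\partial_xu+(\re u)\partial_xW.
\]
Until the proof of Proposition \ref{prop5.1} is complete, the constants $C$ depend only on $\nu$, $\Psi$ and $\Lambda$.

Consider first the linear equation
\begin{equation}\label{linear}
\partial_tu-\nu\partial_x^2u+\cK[\Theta]u=g_1+g_2\qquad\text{on }\R\times I_n.
\end{equation}
When $g_1=g_2=0$, let $S$ be the real-linear map on $L^2(\R;\C)$ given by
\[
S:\ \sqrt{\tau_n}\,u(\sqrt{\tau_n}\,\cdot,t_n)\longmapsto\sqrt{\tau_{n+1}}\,u(\sqrt{\tau_{n+1}}\,\cdot,t_{n+1}).
\]
By scaling, $S$ is independent of $n$ and $\cT$.

\begin{lemma}\label{lem5.1}
Solutions of \eqref{linear} satisfy
\begin{equation}\label{linest}
\sup_{I_n}\|u\|_2\leq C\big(\|u(t_n)\|_2+\|g_1\|_{L^2(I_n;H^{-1})}+\tau_n^{1/4}\|g_2\|_{L^2(I_n;L^1)}\big).
\end{equation}
Moreover, Lemma \ref{split} applies to $S$.
\end{lemma}

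\begin{proof}
Integration by parts gives
\begin{equation}\label{Kest}
\Big|\re\int\bar u\,\cK[W]u\,dx\Big|\leq\tfrac32\|\partial_xW\|_\infty\|u\|_2^2.
\end{equation}
On $I_n$ we have $\|\partial_x\Theta\|_\infty\leq C/\tau_n$. Also
\[
\|u\|_{H^1}+\tau_n^{-1/4}\|u\|_\infty\leq C\big(\|\partial_xu\|_2+\tau_n^{-1/2}\|u\|_2\big).
\]
Testing \eqref{linear} with $u$ therefore gives
\[
\frac{d}{dt}\|u\|_2^2+\re\nu\,\|\partial_xu\|_2^2\leq C\big(\tau_n^{-1}\|u\|_2^2+\|g_1\|_{H^{-1}}^2+\tau_n^{1/2}\|g_2\|_1^2\big).
\]
Since $|I_n|\leq\tau_n$, this proves \eqref{linest}.

Let $S_0$ be defined like $S$, but without the term $\cK[\Theta]u$. The free evolution contracts $L^2$, and $\|\sqrt\tau\,u(\sqrt\tau\,\cdot)\|_2=\tau^{1/4}\|u\|_2$. Thus $\|S_0\|\leq e^{-1/4}$.

To see that $S-S_0$ is compact, take $\cT=1$ and $n=0$. Let $u_j$ be homogeneous solutions with $u_j(0)\rightharpoonup0$ in $L^2$. Then $u_j\rightharpoonup0$ in $L^2(I_0;H^1)\cap H^1(I_0;H^{-1})$, so $u_j\to0$ in $L^2(I_0;L^2_{\rm loc})$ by the Aubin--Lions lemma. Write
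\[
\cK[\Theta]u_j=\partial_x\big((\re\Theta)u_j\big)-(\re\partial_x\Theta)u_j+(\re u_j)\partial_x\Theta.
\]
Since $\Theta$ and $\partial_x\Theta$ vanish at infinity uniformly on $I_0$, this tends to zero in $L^2(I_0;H^{-1})$. The estimate \eqref{linest} for the free equation now gives $(S-S_0)u_j(0)\to0$ in $L^2$.
\end{proof}

We turn to the nonlinear equation, and identify $\T$ with $[-\frac12,\frac12]$. Fix cut-off functions with values in $[0,1]$: a function $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac18,\frac18]$, and a function $\chi_1\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$.

Let $\psi\in\mathcal E$ solve \eqref{psi}, with $\|F\|_{L^2(0,\cT;H^{-1})}\leq K$. Then $\partial_t\psi\in L^2(0,\cT;H^{-1})$, which justifies the energy estimates below. The function $\varphi=\psi-\chi\Theta$ satisfies
\begin{equation}\label{phi}
\partial_t\varphi-\nu\partial_x^2\varphi+\cK[\chi\Theta]\varphi+(\re\varphi)\partial_x\varphi=\Lambda\varphi+\tilde F\qquad\text{on }\T,
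\end{equation}
where
\[
\tilde F=F+\Lambda(\chi\Theta)+\nu(2\chi'\partial_x\Theta+\chi''\Theta)-\chi(\re\Theta)\big((\chi-1)\partial_x\Theta+\chi'\Theta\big).
\]
By \eqref{decay}, $\Theta$ and $\partial_x\Theta$ are uniformly bounded for $|x|\geq\frac18$. Also $\|\Theta(t)\|_2=(\cT-t)^{-1/4}\|\Psi\|_2$. Hence
\[
\|\tilde F\|_{L^2(0,\cT;H^{-1})}\leq K_1,
\]
with a constant $K_1\geq1$ that depends on $K$ but not on $\cT$.

We regard $u=\chi_1\varphi$ as a function on $\R$, and set
\begin{gather*}
\Phi_n=\sqrt{\tau_n}\,u(\sqrt{\tau_n}\,\cdot,t_n),\qquad r_n=\Phi_{n+1}-S\Phi_n,\\
d_n=\tau_n^{1/4}\|\varphi(t_n)\|_2,\qquad \delta_n=K_1\tau_n^{1/4}.
\end{gather*}

\begin{lemma}\label{step}
There are $\varepsilon_0\in(0,1)$ and $C_1\geq1$, depending only on $\nu$, $\Psi$ and $\Lambda$, such that $d_n+\delta_n\leq\varepsilon_0$ implies
\[
\|r_n\|_2\leq C_1(d_n^2+\delta_n),\qquad d_{n+1}\leq e^{-1/4}d_n+C_1(\|\Phi_n\|_2+d_n^2+\delta_n).
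\]
\end{lemma}

\begin{proof}
Test \eqref{phi} with $\varphi$. Since $\varphi=u$ near the support of $\chi$, the term with $\cK$ is at most $C\tau_n^{-1}\|u\|_2^2$ on $I_n$, by \eqref{Kest}. The cubic term is at most $C\|\varphi\|_2^{3/2}\|\varphi\|_{H^1}^{3/2}$. Therefore
\begin{equation}\label{phien}
\frac{d}{dt}\|\varphi\|_2^2+\re\nu\,\|\partial_x\varphi\|_2^2\leq C\big(\tau_n^{-1}\|u\|_2^2+\|\varphi\|_2^2+\|\varphi\|_2^6+\|\tilde F\|_{H^{-1}}^2\big).
\end{equation}
As long as $\|\varphi\|_2^4\leq\tau_n^{-1}$, the first three terms on the right are at most $C\tau_n^{-1}\|\varphi\|_2^2$. Put $D=d_n+\delta_n$. If $\varepsilon_0$ is small, Gronwall's inequality and continuity give
\begin{equation}\label{rough}
\sup_{I_n}\|\varphi\|_2^2+\int_{I_n}\|\partial_x\varphi\|_2^2\,dt\leq C\tau_n^{-1/2}D^2.
\end{equation}

The function $u$ solves \eqref{linear} with
\begin{align*}
g_1&=\chi_1(\tilde F+\Lambda\varphi)+\cK[(1-\chi)\Theta]u-\nu(2\chi_1'\partial_x\varphi+\chi_1''\varphi),\\
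g_2&=-\chi_1(\re\varphi)\partial_x\varphi.
\end{align*}
Since $(1-\chi)\Theta$ is uniformly bounded in $W^{1,\infty}(\R)$, we have $\|g_1\|_{H^{-1}}\leq C(\|\tilde F\|_{H^{-1}}+\|\varphi\|_2)$. Thus \eqref{rough} gives
\[
\|g_1\|_{L^2(I_n;H^{-1})}\leq CK_1,\qquad \|g_2\|_{L^2(I_n;L^1)}\leq C\tau_n^{-1/2}D^2.
\]
We apply \eqref{linest} first to $u$ minus the homogeneous solution with the same value at $t_n$, and then to $u$ itself. This yields
\[
\|r_n\|_2\leq C(\delta_n+D^2),\qquad \tau_n^{1/4}\sup_{I_n}\|u\|_2\leq C(\|\Phi_n\|_2+\delta_n+D^2).
\]
Now integrate \eqref{phien} over $I_n$, using the last bound and \eqref{rough}, and multiply by $\tau_n^{1/2}$:
\[
e^{1/2}d_{n+1}^2\leq d_n^2+C\big((\|\Phi_n\|_2+\delta_n+D^2)^2+\tau_nD^2+D^6+\delta_n^2\big).
\]
Both assertions follow, because $D\leq1$, $\tau_n\leq\delta_n^2$ and $D^2\leq2(d_n^2+\delta_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop5.1}]
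\textbf{Step 1: the data.} Let $\varrho$, $\Pi_u$, $\Pi_s$, $X_u$ and $C_S$ be given by Lemma \ref{split}. The subspace $\Pi_u(C_c^\infty(\R))$ is dense in the finite dimensional space $X_u$, and so equals it. We may thus choose a linear map $\iota:X_u\to C_c^\infty(\R)$ with $\Pi_u\iota a=a$. Let $C_2$ be its norm as a map into $L^2$.

Choose $C_3\geq C_2$ such that
\[
(\varrho-e^{-1/4})C_3\geq C_1(C_SC_2+3),
\]
and then $\eta\in(0,1)$ such that
\[
C_3\eta+\eta^2\leq\varepsilon_0,\qquad C_1(C_3^2+1)\eta\leq\varrho/C_S^2.
\]
Finally, take $\cT<\min\{\varepsilon,1\}$ so small that $K_1\cT^{1/4}\leq\eta^2$, and that $(\iota a)(\cdot/\sqrt\cT)$ is supported in $[-\frac14,\frac14]$ for all $a\in X_u$. Then $\delta_n\leq\eta^2\varrho^n$. Set
\[
\mathcal B=\{a\in X_u:\|a\|_2\leq\eta\},\qquad \psi_0^a(x)=\chi(x)\Theta(x,0)+\cT^{-1/2}(\iota a)(x/\sqrt\cT).
\]
For these data $\Phi_0=\iota a$ and $d_0\leq C_2\eta$.

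\textbf{Step 2: the choice of $a$.} Suppose, for contradiction, that there is a solution $\psi^a\in\mathcal E$ for every $a\in\mathcal B$. The difference $\omega=\psi^{a'}-\psi^a$ satisfies
\[
\frac{d}{dt}\|\omega\|_2^2\leq C\big(1+\|\psi^a\|_{H^1}^2+\|\omega\|_2^4\big)\|\omega\|_2^2+C\|F^{a'}-F^a\|_{H^{-1}}^2.
\]
Gronwall's inequality, applied while $\|\omega\|_2\leq1$, shows that $a\mapsto\psi^a$ is continuous into $C([0,\cT];L^2)$. Hence each $r_j=r_j(a)$ is continuous on $\mathcal B$.

Let $\sigma=\eta\varrho/C_S$, and let $R_j$ be the radial retraction of $X_u$ onto its closed ball of radius $\sigma\varrho^j$. The series
\[
\mathcal H(a)=-\sum_{j\geq0}S^{-j-1}R_j\big(\Pi_ur_j(a)\big)
\]
converges uniformly, and $\|\mathcal H(a)\|_2\leq\sigma C_S/\varrho=\eta$. By Brouwer's theorem there is $a\in\mathcal B$ with $\mathcal H(a)=a$. We fix this $a$.

\textbf{Step 3: the solution follows the profile.} We show by induction on $n$ that
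\begin{equation}\label{ind}
d_n\leq C_3\eta\varrho^n,\qquad\text{and}\qquad \|r_j\|_2\leq\sigma\varrho^j/C_S\quad\text{for all }j<n.
\end{equation}
This holds for $n=0$. Assume it for $n$. Since $\|\Pi_u\|\leq C_S$, we have $R_j(\Pi_ur_j)=\Pi_ur_j$ for $j<n$. Together with $a=\mathcal H(a)$, this gives
\begin{align*}
\Pi_u\Phi_n&=S^na+\sum_{j<n}S^{n-1-j}\Pi_ur_j=-\sum_{j\geq n}S^{n-1-j}R_j(\Pi_ur_j),\\
\Pi_s\Phi_n&=S^n\Pi_s\iota a+\sum_{j<n}S^{n-1-j}\Pi_sr_j.
\end{align*}
By the definition of $C_S$, these have norms at most $\eta\varrho^n$ and $(C_SC_2+1)\eta\varrho^n$, respectively. Moreover, by the choice of $\eta$, we have $d_n+\delta_n\leq\varepsilon_0$ and
\[
C_1(d_n^2+\delta_n)\leq C_1(C_3^2+1)\eta^2\varrho^n\leq\sigma\varrho^n/C_S\leq\eta\varrho^n.
\]
Lemma \ref{step} now gives the required bound on $r_n$, as well as
\[
d_{n+1}\leq\big(e^{-1/4}C_3+C_1(C_SC_2+3)\big)\eta\varrho^n\leq C_3\eta\varrho^{n+1}.
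\]
This proves \eqref{ind}. In particular $d_n\to0$, and so
\[
\lim_{n\to\infty}\tau_n^{1/4}\|\psi^a(t_n)\|_2=\lim_{n\to\infty}\tau_n^{1/4}\|\chi\Theta(t_n)\|_2=\|\Psi\|_2>0.
\]
This contradicts $\psi^a\in C([0,\cT];L^2(\T))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By \eqref{nu}, there is $b_0(L)$ such that $0<\re\nu\leq\mu_0\im\nu$ whenever $|b|\geq b_0$. We may assume $\varepsilon\leq1$. Apply Proposition \ref{prop5.1} with
\[
K=|\ell_1|\,K_0\big(\|(\tilde v,T_0)\|_2+1\big),
\]
and define $V_0^a:\T\to\R^2$ by $\ell V_0^a=\psi_0^a$. Take an even $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=1$ and $\int\theta=0$. For $0<\lambda<h$, put
\[
v_0^a(x,z)=\tilde v(x,z)+\big(V_0^a(x)-\tilde v(x,0)\big)\theta(z/\lambda),\qquad |z|\leq h.
\]
The data $(v_0^a,T_0)$ are smooth, planar and admissible, they depend continuously on $a$, and $v_0^a|_{z=0}=V_0^a$. Interpolating between $L^2$ and $H^1$ gives $\|v_0^a-\tilde v\|_{H^s}=O(\lambda^{1/2-s})$, uniformly in $a\in\mathcal B$. We fix $\lambda$ so that this norm is less than $\varepsilon$ for all $a\in\mathcal B$.

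Suppose that $\cT^*>\cT$ for all of these data. By Proposition \ref{prop3.1} (i), the functions $\psi^a=\ell v^a|_{z=0}$ belong to $\mathcal E$. They solve \eqref{psi} with initial values $\psi_0^a$ and forces $F^a=-\ell_1\partial_xp_s^a$. By parts (ii) and (iii) of the same proposition, these forces have norm at most $K$ and depend continuously on $a$. This contradicts Proposition \ref{prop5.1}.

Hence $\cT^*\leq\cT<\varepsilon$ for some $a\in\mathcal B$. By Proposition \ref{local}, the $H^2$ norm of that solution tends to infinity as $t\uparrow\cT^*$.
\end{proof}

\section{Appendix: planar solutions with positive vertical viscosity}\label{sec6}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
It suffices to bound the Galerkin approximations of Proposition \ref{local} in $H^2$ on an arbitrary finite time interval. They are planar and satisfy \eqref{energy}.

Test \eqref{1.1} with $-\partial_z^2v$, and write $u=\partial_zv$. Since $\min\kappa>0$,
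\[
\frac{d}{dt}\|u\|_2^2+c\|\nabla u\|_2^2\leq C\big(\|\partial_xv\|_2\|u\|_4^2+\|u\|_2^2+\|T\|_2^2\big).
\]
In two variables $\|u\|_4^2\leq C\|u\|_2\|u\|_{H^1}$. Thus Gronwall's inequality and \eqref{energy} bound $u$ in $L^\infty_tL^2\cap L^2_tH^1$.

Next test \eqref{1.1} with $-\partial_x^2v$. Agmon's inequality in $x$ gives
\[
\|v^1\partial_xv\|_2^2+\|wu\|_2^2\leq C(\|v\|_*^2+\|u\|_2^2)\|\partial_xv\|_2\|\partial_x^2v\|_2,
\]
and the factor in parentheses is already bounded. Hence
\[
\frac{d}{dt}\|\partial_xv\|_2^2+c\|\partial_x^2v\|_2^2\leq C\|\partial_x(v,T)\|_2^2.
\]
It follows that $v$ is bounded in $L^2_tH^2$.

Finally, for $j=1,2$, put $X_j=\|(v,T)\|_{H^j}$ and $Y_j=X_j+\|\partial_x(v,T)\|_{H^j}$. We estimate \eqref{comm} for $|\alpha|\leq j$ with the same choices of $\phi_1$ as before, now using the planar form of Lemma \ref{lad}. Cases (a) and (b) are bounded by $C\|v\|_{H^2}X_jY_j$. Case (c) occurs only for $j=2$, and is bounded by $CX_1X_2^{1/2}Y_2^{3/2}$. Therefore
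\[
\frac{d}{dt}X_1^2\leq C(1+\|v\|_{H^2}^2)X_1^2,\qquad
\frac{d}{dt}X_2^2\leq C(1+\|v\|_{H^2}^2+X_1^4)X_2^2.
\]
Gronwall's inequality bounds first $X_1$ and then $X_2$, which completes the proof.
\end{proof}

\end{document}
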